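\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\defi}[1]{{\upshape\sffamily #1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\mc}[1]{\mathcal{#1}}
\renewcommand{\ll}{\lambda}
\newcommand{\oo}{\otimes}
\newcommand{\bw}{\bigwedge}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\cpt}{\operatorname{cap}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{homthm*}{Theorem on the Homology of Linear Complexes}
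\newtheorem*{syzthm*}{Theorem on Syzygies}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title[Linear complexes attached to simple $\gl(m|n)$-modules]{The homology of the linear complexes attached to simple $\gl(m|n)$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be the coordinate ring of the space of $m\times n$ complex matrices. Under the BGG correspondence, each finite dimensional simple module of the superalgebra $\gl(m|n)$ gives a linear complex of free $S$-modules. We determine the homology of all these complexes as $S$-modules. When the simple module is indexed by a partition, each homology module is an explicit direct sum of principal $\GL$-invariant ideals, which was known for rectangular partitions by work of Akin and Weyman. For an arbitrary simple module, the ideals are replaced by multiplicity-free modules generated by a single irreducible representation. We also compute the equivariant syzygies of these modules and of a family of their quotients. This extends Lascoux's formula from the coordinate ring of a determinantal variety to the modules associated with arbitrary Schur functors of the kernel and cokernel bundles.
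\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix integers $m\geq n\geq 1$, and let $V=\C^m$, $W=\C^n$ and $S=\Sym(V\oo W)=\C[z_{ij}]$. The irreducible representations of the group $\GL=\GL(V)\times\GL(W)$ are
\[U_{\ll}=S_{\alpha}V\oo S_{\beta}W,\qquad \ll=(\alpha|\beta),\]
where $\alpha\in\Z^m$ and $\beta\in\Z^n$ are non-increasing. We call $\ll$ a \defi{weight} and set $|\ll|=\alpha_1+\cdots+\alpha_m$. A partition $\ll$ with at most $n$ parts is identified with the weight $(\ll|\ll)$. By \defi{Cauchy's formula}, $S$ is the direct sum of the $U_{\ll}$ over all such partitions. We write $I_{\ll}$ for the ideal generated by $U_{\ll}$.

The superalgebra $\gl(m|n)$ has a finite dimensional simple module $L_{\ll}$ for each weight $\ll$. It is a graded module over the exterior algebra $\bw(V^*\oo W^*)$, so the BGG correspondence turns it into a $\GL$-equivariant linear complex of free $S$-modules
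\[X^{\ll}:\qquad U_{\ll}\oo S=X^{\ll}_0\longleftarrow X^{\ll}_1\longleftarrow X^{\ll}_2\longleftarrow\cdots.\]
Up to twist, these complexes include the Koszul complex, the Schur complexes of the generic matrix \cite{ABW}, and the linear strands of Lascoux's resolution \cite{Las,PW,AW1,Sam}. They are also the pieces from which the minimal resolutions of all $\GL$-invariant ideals are assembled \cite{RW2}. Raicu and Weyman \cite{RW1} pointed out that their homology is often related to the ideals $I_{\mu}$, and proposed a systematic study of these complexes by the methods of commutative algebra. The basic question in such a study is the following.

\begin{problem}\label{prob:main}
Determine the $S$-modules $H_i(X^{\ll})$ for every weight $\ll$.
\end{problem}

As representations of $\GL$, these modules are known: their multiplicities are the coefficients of Kazhdan--Lusztig polynomials \cite{Ser,Bru}. The difficulty lies in the action of $S$, because the multiplicities are in general larger than one. Akin and Weyman \cite{AW2} solved Problem~\ref{prob:main} for rectangular partitions, and their answer is one of the two inputs to the computation of syzygies in \cite{RW1}. For Kostant modules, where the homology is multiplicity-free, the action of $S$ is encoded in the BGG resolutions of \cite{CKL,BS2}. In this paper we solve Problem~\ref{prob:main} for all $\ll$.

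The answer uses the diagrams of Brundan and Stroppel \cite{BS4}. For $\ll=(\alpha|\beta)$ let
\[A_{\ll}=\{\alpha_i-i+1:1\leq i\leq m\},\qquad B_{\ll}=\{\beta_j-j+1:1\leq j\leq n\}.\]
An integer is a \defi{bead} of $\ll$ if it lies in both sets, a \defi{wall} if it lies in exactly one, and a \defi{hole} if it lies in neither. We list the beads as $b_1(\ll)<b_2(\ll)<\cdots$. We write $\mu\sim\ll$ if $A_{\mu}\setminus B_{\mu}=A_{\ll}\setminus B_{\ll}$ and $B_{\mu}\setminus A_{\mu}=B_{\ll}\setminus A_{\ll}$. We write $\mu\geq\ll$ if $\mu\sim\ll$ and if, for every $k$, we have $b_k(\mu)\geq b_k(\ll)$ with no wall between $b_k(\ll)$ and $b_k(\mu)$.

Let $J_{\ll}$ be the quotient of $U_{\ll}\oo S$ by the submodule generated by all the constituents $U_{\mu}$ with $\mu\not\sim\ll$. We will see in Section~\ref{subsec:diagonal} that
\begin{equation}\label{eq:charJ}
J_{\ll}=\bigoplus_{\mu\geq\ll}U_{\mu},
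\end{equation}
and that $J_{\ll}\simeq I_{\ll}$ when $\ll$ is a partition.

The \defi{cups} of $\ll$ are obtained by running through the beads from left to right, and joining each one to the nearest hole on its left that has not yet been used. A cup is \defi{innermost} if it encloses no other cup, and \defi{short} if its ends are consecutive integers. A \defi{labeling} $\ell$ of $\ll$ assigns a non-negative integer to each cup, so that $\ell(\gamma)\geq\ell(\gamma')$ whenever $\gamma'$ encloses $\gamma$. We write $|\ell|$ for the sum of the labels. If $\mu\sim\ll$ and $\gamma$ is an innermost cup of $\ll$ with right end $p$, the \defi{capacity} of $\gamma$ is
\[\cpt_{\gamma}(\mu)=\#\{k:b_k(\mu)\geq p\}-\#\{k:b_k(\ll)\geq p\}.\]
A pair $(\ell,\mu)$ with $\mu\sim\ll$ is \defi{admissible} if $\ell(\gamma)\leq\cpt_{\gamma}(\mu)$ for every innermost cup $\gamma$. It is \defi{tight} if in addition, whenever $c$ is a hole and $c+1$ is a bead of $\mu$, the pair $\gamma=(c,c+1)$ is a cup of $\ll$ and $\ell(\gamma)=\cpt_{\gamma}(\mu)$. Finally, $\omega(\mu)$ denotes the number of pairs consisting of a wall of $\mu$ and a bead to its right.

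\begin{homthm*}[Theorem~\ref{thm:main}]
For every weight $\ll$ and every $i$, there is an isomorphism of $\GL$-equivariant $S$-modules
\[H_i(X^{\ll})\simeq\bigoplus_{\substack{(\ell,\mu)\ \mathrm{tight}\\ 2|\ell|+\omega(\mu)-\omega(\ll)=i}}J_{\mu}.\]
\end{homthm*}

\noindent When $\ll$ is a partition, the odd homology vanishes and every $H_{2j}(X^{\ll})$ is a direct sum of ideals $I_{\mu}$. Each $\mu$ is obtained by sliding the corners of $\ll$ outwards along their diagonals (Corollary~\ref{cor:ideals}). The case of one corner is the theorem of Akin and Weyman.

\begin{example}
Let $n=3$ and $\ll=(2,1)$. The beads are $-2,0,2$, and none of the three cups encloses another. The non-zero homology modules of $X^{\ll}$ are
\[H_0=I_{(2,1)},\qquad H_2=I_{(3,3)}\oplus I_{(2,2,2)},\qquad H_4=I_{(4,4,4)}\oplus I_{(3,3,2)},\qquad H_6=I_{(4,4,4)}.\]
For an example in which walls matter, let $m=n=2$ and $\ll=(0,0\,|-1,-1)$. Then $X^{\ll}$ is the Schur complex $\bw^2W^*\oo S\leftarrow V\oo W^*\oo S\leftarrow\Sym^2V\oo S$. There is one bead, at $-1$, and there are walls at $-2$ and $0$. We get that $H_0=J_{\ll}$ is one dimensional and that $H_1=J_{(1,1|1,-1)}$.
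\end{example}

Our second result goes in the opposite direction, and expresses the minimal resolution of $J_{\nu}$ in terms of the complexes $X^{\kappa}$. We allow an upper bound $u_k\in\Z\cup\{\infty\}$, $u_k\geq b_k(\nu)$, on the position of each bead. Let
\[\Sigma(\nu,u)=\{\mu\geq\nu:b_k(\mu)\leq u_k\mbox{ for all }k\},\]
and let $J_{\nu,u}$ be the quotient of $J_{\nu}$ whose constituents are the $U_{\mu}$ with $\mu\in\Sigma(\nu,u)$. To \defi{flip} a cup is to exchange the bead and the hole at its ends. A \defi{flip of $\kappa$} is a weight obtained by flipping any set of cups of $\kappa$, possibly empty. In the representation ring of $\GL$, we define the \defi{equivariant Betti polynomial} of a module $M$ and the \defi{graded character} of $L_{\kappa}$ by
\[B_M(z,w)=\sum_{i,j}[\Tor_i^S(M,\C)_j]\,z^jw^i,\qquad h_{\kappa}(z,w)=\sum_{i}[X^{\kappa}_i\oo_S\C]\,z^{|\kappa|+i}w^i.\]
Here $U_{\mu}$ is always placed in degree $|\mu|$. The $h_{\kappa}$ are known \cite{Ser,Bru}, and \cite{SZ} gives a closed formula for them.

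\begin{syzthm*}[Theorem~\ref{thm:syz}]
The equivariant Betti polynomial of $J_{\nu,u}$ is
\[B_{J_{\nu,u}}(z,w)=\sum_{(\kappa,\mu)}h_{\kappa}\cdot w^{|\kappa|-|\mu|}.\]
The sum runs over the pairs in which $\mu\in\Sigma(\nu,u)$ is a flip of $\kappa$, and flipping any one short cup of $\kappa$ takes $\mu$ out of $\Sigma(\nu,u)$.
\end{syzthm*}

\noindent For the ideals $I_{\nu}$ this is not new. It is another form of the formula conjectured in \cite{RW2} and proved by Huang \cite{Hua}, whose rectangular case is the main theorem of \cite{RW1}. Other weights give modules supported on the determinantal varieties. In particular, we get the module of sections over the matrices of rank $r$ of any Schur functor of the kernel bundle tensored with any Schur functor of the cokernel bundle (Corollary~\ref{cor:kercoker}). The trivial bundle gives Lascoux's theorem, and many cases involving only one of the two bundles are accessible by the geometric technique \cite[Ch.~6]{Wey}.

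\begin{example}
Let $m=n=3$ and let $I$ be the ideal of $2\times 2$ minors. By Corollary~\ref{cor:kercoker}, the normal module $\Hom_S(I,S/I)$ is $J_{\nu,u}$, where $\Sigma(\nu,u)$ consists of the weights with beads $-3,-1,b$ and $b\geq 0$. In a pair $(\kappa,\mu)$ which contributes, the cup with an end at $b$ cannot be short. This leaves two cup diagrams for $b=0$, four for $b=1$, and none for $b\geq 2$. Abbreviating $(\alpha|\alpha)$ to $\alpha$, we obtain
\[B=h_{(0,0,-1)}+(h_{(0,0,0)}+h_{(1,1,-1)})\,w+h_{(1,1,0)}\,w^2+h_{(1,1,1)}\,w^3+h_{(2,2,2)}\,w^6.\]
Passing to dimensions gives the Betti table
\[\begin{array}{|c|c|c|c|c|c|c|}
\hline
9&17&9&-&-&-&-\\
\hline
-&36&99&101&45&9&1\\
\hline
\end{array}\]
\end{example}

We do not describe the non-linear differentials of these resolutions, and the method does not cover general Schur functors of the image bundle. The proofs rely on two groups of known results:
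\begin{itemize}
\item The computation by Brundan \cite{Bru} of the $\Ext$ groups from Kac modules to simple modules, in the combinatorial form of \cite{BS2} which goes back to Lascoux and Sch\"utzenberger \cite{LS}.
\item The effect of translation functors on Kac, simple and projective modules \cite{Bru,BS4}.
\end{itemize}

The homology of $X^{\ll}$ belongs to a category of equivariant modules that we call \defi{diagonal}. In Section~\ref{sec:prelim} we identify this category with the representations of a poset, whose indecomposable projective objects are the $J_{\mu}$, and we recall the results above. The main theorem then amounts to the statement that the homology of $X^{\ll}$ is a projective diagonal module. We prove this in Section~\ref{sec:homology}, by showing that each multiplication map is injective and that its cokernel is computed by another simple module, with one bead fewer. In Section~\ref{sec:syz} we follow an idea of \cite{RW2} and view the Koszul complex of a diagonal module as a complex of $\gl(m|n)$-modules. We then compute its homology one composition factor at a time.

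\section{Preliminaries}\label{sec:prelim}

\subsection{Weights and moves}\label{subsec:moves}

The \defi{content} of the box in row $i$ and column $j$ is $j-i$. Adding a box of content $c$ to $\alpha$ replaces $c$ by $c+1$ in $A_{(\alpha|\beta)}$, and similarly for $\beta$. By Pieri's rule, $U_{\mu}\oo S_1$ is multiplicity-free, and its constituents are obtained by adding one box to each component of $\mu$. Such a constituent $U_{\nu}$ satisfies $\nu\sim\mu$ if and only if the two boxes have the same content $c$. This means that $c$ is a bead of $\mu$, that $c+1$ is a hole, and that $\nu$ is obtained by moving the bead to $c+1$. We call this a \defi{move}, and write $\nu=\mu+c$ and $\mu=\nu-c$.

We have $\nu\geq\mu$ if and only if $\nu$ can be reached from $\mu$ by a sequence of moves. Indeed, if $\nu>\mu$ then the rightmost bead of $\mu$ that is not in its final position is followed by a hole, so it can be moved. For a weight $\mu$ we let
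\[R(\mu)=\{c:c\mbox{ is a hole and }c+1\mbox{ is a bead of }\mu\}.\]
Distinct elements of $R(\mu)$ differ by at least $2$. For $T\subset R(\mu)$ we can therefore undo all the moves in $T$ at once, and we denote the result by $\mu-T$.

\subsection{Diagonal modules}\label{subsec:diagonal}

All $S$-modules will be finitely generated and $\GL$-equivariant. For such a module we write $M_{\mu}=\Hom_{\GL}(U_{\mu},M)$. We say that $M$ is \defi{diagonal} if multiplication by $S_1$ sends each $U_{\mu}$-isotypic component into the sum of the $U_{\nu}$-isotypic components with $\nu\sim\mu$. After fixing projections $U_{\mu}\oo S_1\to U_{\mu+c}$, the action of $S_1$ on a diagonal module is given by linear maps
\[f_c:M_{\mu}\lra M_{\mu+c}.\]
The next lemma is in the spirit of the quiver descriptions of homogeneous bundles in \cite{OR}. Tensoring with $\det V\oo\det W$ translates all diagrams by one step, so in proving and using it we may assume that both components of every weight involved are partitions.

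\begin{lemma}\label{lem:poset}
The projections can be chosen so that a collection of maps $f_c$ defines an $S$-module structure if and only if, for all $\mu\leq\nu$, the composite $M_{\mu}\to M_{\nu}$ along a sequence of moves does not depend on the sequence.
\end{lemma}

\begin{proof}
Realize $S_{\alpha}V$ as $V^{\oo N}\oo_{\mathfrak{S}_N}[\alpha]$, where $N=|\alpha|$ and $[\alpha]$ is the Specht module. The inclusions of Specht modules given by Young's orthogonal bases \cite{OV} induce projections $S_{\alpha}V\oo V\to S_{\alpha+c}V$. We use these, together with the analogous projections for $W$.

The maps $f_c$ define an $S$-module if and only if the resulting action of $S_1\oo S_1$ is invariant under the exchange of the two factors. Consider the component of this action from $U_{\mu}$ to $U_{\nu}$, where $\nu=(\mu+c)+c'$. Note that $c'\neq c$. If $c'=c\pm 1$ then there is a single sequence of moves from $\mu$ to $\nu$. The two added boxes lie in one row in both components, or in one column in both components. The exchange then acts by the same sign for $V$ and for $W$, and no condition is imposed.

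If $|c-c'|\geq 2$ then there are two sequences of moves. Let $p_1,p_2$ be the corresponding composite projections for $V$, and $q_1,q_2$ those for $W$. In both of these bases, the exchange acts by the same orthogonal matrix
\[\tau=\begin{pmatrix}e^{-1}&\sqrt{1-e^{-2}}\\ \sqrt{1-e^{-2}}&-e^{-1}\end{pmatrix},\qquad e=c'-c.\]
The tensor $x_1\,p_1\oo q_1+x_2\,p_2\oo q_2$ is invariant if and only if $\operatorname{diag}(x_1,x_2)$ commutes with $\tau$, that is, if and only if $x_1=x_2$. So the condition imposed is $f_{c'}f_c=f_cf_{c'}$.

It remains to see that these relations imply independence of the sequence of moves. If two sequences from $\mu$ to $\nu$ begin with different moves $c$ and $c'$, then $|c-c'|\geq 2$ and $\mu+c+c'\leq\nu$. We conclude by induction on $|\nu|-|\mu|$.
\end{proof}

Fix $\nu$, and define a diagonal module $J$ by taking $J_{\mu}=\C$ for $\mu\geq\nu$ and $J_{\mu}=0$ otherwise, with identity maps between the non-zero spaces. It is generated by $U_{\nu}$, and Lemma~\ref{lem:poset} shows that the equivariant homomorphisms from $J$ to a diagonal module $M$ correspond to the elements of $M_{\nu}$. The module $J_{\nu}$ of the introduction has the same universal property, so the two are isomorphic. This proves (\ref{eq:charJ}), and shows that the quotients $J_{\nu,u}$ exist.

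If $\nu$ is a partition then its walls are $-m+1,\cdots,-n$, all of which lie to the left of its beads. So $\mu\geq\nu$ if and only if $\mu$ is a partition containing $\nu$. These $\mu$ index the constituents of $I_{\nu}$ \cite{DEP}. Since $I_{\nu}$ is diagonal and generated by $U_{\nu}$, we get $J_{\nu}\simeq I_{\nu}$.

To recognize direct sums of the modules $J_{\nu}$ we use the numbers
\begin{equation}\label{eq:defg}
g_M(\mu)=\sum_{T\subset R(\mu)}(-1)^{|T|}\dim M_{\mu-T}.
\end{equation}

\begin{lemma}\label{lem:criterion}
We have $g_{J_{\nu}}(\mu)=\delta_{\mu\nu}$. If $M$ is a diagonal module such that
\begin{equation}\label{eq:criterion}
\dim\Big(M_{\mu}\Big/\sum_{c\in R(\mu)}f_c(M_{\mu-c})\Big)=g_M(\mu)\quad\mbox{for all }\mu,
\end{equation}
then $M\simeq\bigoplus_{\mu}J_{\mu}^{\oplus g_M(\mu)}$, and the same conclusion holds for every direct summand of $M$.
\end{lemma}

\begin{proof}
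If $\mu\not\geq\nu$ then all the terms of $g_{J_{\nu}}(\mu)$ vanish. If $\mu\geq\nu$ then $\mu-T\geq\nu$ if and only if $T\subset T_0=\{c\in R(\mu):\mu-c\geq\nu\}$. The set $T_0$ is empty only for $\mu=\nu$, which proves the first assertion.

The left hand side of (\ref{eq:criterion}) is the multiplicity of $U_{\mu}$ among the minimal generators of $M$. So there is a surjection onto $M$ from $P=\bigoplus_{\mu}J_{\mu}^{\oplus g_M(\mu)}$. We have $g_P=g_M$, and induction on $|\mu|$ gives $\dim P_{\mu}=\dim M_{\mu}$. The surjection is thus an isomorphism. The last assertion follows from the Krull--Schmidt theorem, since each $J_{\mu}$ has only scalar equivariant endomorphisms.
\end{proof}

\subsection{Representations of $\gl(m|n)$}\label{subsec:glmn}

Let $\g=\gl(m|n)$ be the superalgebra of endomorphisms of the superspace with even part $V^*$ and odd part $W$. It is graded by
\[\g_{-1}=V\oo W,\qquad\g_0=\gl(V)\oplus\gl(W),\qquad\g_1=V^*\oo W^*.\]
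We work in the category $\mc{F}$ of finite dimensional $\g$-modules on which $\g_0$ integrates to $\GL$, with parity given by the degree in $W$. All $\Ext$ groups are taken in $\mc{F}$. The \defi{Kac module} $K_{\mu}=\bw\g_{-1}\oo U_{\mu}$ is induced from the $(\g_0\oplus\g_1)$-module $U_{\mu}$ on which $\g_1$ acts by zero. It has a unique simple quotient $L_{\mu}$, whose projective cover we denote by $P_{\mu}$.

The category $\mc{F}$ has a contravariant duality fixing the simple modules. The dual $\nabla_{\mu}$ of $K_{\mu}$ is the module coinduced from the $(\g_0\oplus\g_{-1})$-module $U_{\mu}$. It has socle $L_{\mu}$ and only scalar endomorphisms. As a $(\g_0\oplus\g_1)$-module it is $U_{\mu}\oo\bw(V\oo W)$, with $\g_1$ acting by contraction.

Our position $c$ is the vertex $1-m-c$ of \cite{BS4}, where beads are written $\vee$, holes are written $\wedge$, and walls are written $\times$ or $\circ$. For $c\in R(\mu)$, let $\mu^c$ be the weight obtained by turning $c$ and $c+1$ into walls, with $c\in A_{\mu^c}$ and $c+1\in B_{\mu^c}$.

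\begin{theorem}[{\cite{Bru}, \cite[Thm.~1.1 and \S2]{BS4}}]\label{thm:BS}
The modules $L_{\ll}$ and $L_{\mu}$ lie in the same block if and only if $\ll\sim\mu$. The multiplicity of $L_{\kappa}$ in $K_{\mu}$, or in $\nabla_{\mu}$, is $1$ if $\mu$ is a flip of $\kappa$ and $0$ otherwise. For each $c\in\Z$ there are exact biadjoint functors $\Theta_c,\Psi_c$ on $\mc{F}$, commuting with the duality, such that:
\begin{enumerate}
\item If $c\in R(\mu)$ then $\Theta_cP_{\mu^c}\simeq P_{\mu}$, and there is an exact sequence
\begin{equation}\label{eq:ses}
0\lra K_{\mu-c}\lra\Theta_cK_{\mu^c}\overset{\pi_{\mu}}{\lra}K_{\mu}\lra 0.
\end{equation}
\item If $c\in R(\mu)$ then $\Psi_cK_{\mu}\simeq\Psi_cK_{\mu-c}\simeq K_{\mu^c}$.
\item If neither $c$ nor $c+1$ is a wall of $\ll$, then $\Psi_cL_{\ll}\simeq L_{\ll^c}$ when $c\in R(\ll)$, and $\Psi_cL_{\ll}=0$ otherwise.
\end{enumerate}
\end{theorem}

The middle term of (\ref{eq:ses}) is a quotient of $P_{\mu}$. It therefore has a simple head, and (\ref{eq:ses}) does not split.

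Given $\mu\sim\ll$, number the positions that are not walls by consecutive integers, from left to right, and let $\bar{p}$ be the number given to $p$. We set
\begin{equation}\label{eq:defd}
d(\ll,\mu)=\sum_k\left(\overline{b_k(\mu)}-\overline{b_k(\ll)}\right)=|\mu|-|\ll|-\omega(\mu)+\omega(\ll).
\end{equation}

\begin{theorem}[{\cite{Bru}, \cite[\S5]{BS2}, \cite[Thm.~1.1]{BS4}}]\label{thm:KL}
For $\mu\sim\ll$, the dimension of $\Ext^k(K_{\mu},L_{\ll})$ is the number of labelings $\ell$ of $\ll$ such that $(\ell,\mu)$ is admissible and $k=d(\ll,\mu)-2|\ell|$. In particular, this group vanishes unless $k\equiv d(\ll,\mu)\pmod 2$.
\end{theorem}

\subsection{The linear complexes}\label{subsec:complexes}

Let $e_{ij}\in\g_1$ be the basis dual to the $z_{ij}$. For $N\in\mc{F}$, let $X(N)$ be $N\oo S$ with the differential $\sum e_{ij}\oo z_{ij}$, and let $H(N)$ be its total homology. We set $X^{\ll}=X(L_{\ll})$, where $X^{\ll}_i$ is generated by the part of $L_{\ll}$ of degree $|\ll|+i$.

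When graded by the degree in $S$, the complex $X(N)$ is the standard complex computing $H^{\bullet}(\g_1,N)$. By Shapiro's lemma,
\begin{equation}\label{eq:shapiro}
H(N)_{\mu}=\bigoplus_k\Ext^k(K_{\mu},N),
\end{equation}
where the $k$-th summand is a subquotient of $\Hom_{\GL}(U_{\mu},N\oo S_k)$. For $N=L_{\ll}$ this summand lies in homological degree
\begin{equation}\label{eq:degree}
i=|\mu|-|\ll|-k.
\end{equation}
By (\ref{eq:shapiro}) and the description of the blocks, all constituents $U_{\mu}$ of $H(L_{\ll})$ satisfy $\mu\sim\ll$. In particular $H(L_{\ll})$ is diagonal.

\begin{lemma}\label{lem:yoneda}
If $|\nu|\geq|\mu|$ then $\Ext^1(K_{\mu},K_{\nu})=0$. If $c\in R(\mu)$ then $\Ext^1(K_{\mu},K_{\mu-c})$ is one dimensional, and the map $f_c:H(L_{\ll})_{\mu-c}\to H(L_{\ll})_{\mu}$ is, up to a non-zero scalar in each degree, the Yoneda product with a generator.
\end{lemma}

\begin{proof}
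The group $\Ext^1(K_{\mu},K_{\nu})$ is a subquotient of $\Hom_{\GL}(U_{\mu},K_{\nu}\oo S_1)$. This space is zero for degree reasons when $|\nu|\geq|\mu|$. For $\nu=\mu-c$ it is spanned by the Pieri inclusion $\iota:U_{\mu}\to U_{\mu-c}\oo S_1$. Since (\ref{eq:ses}) does not split, the class of $\iota$ is non-zero.

This class is represented by the module induced from $E=U_{\mu}\oplus U_{\mu-c}$, on which $\g_1$ acts through $\iota$. To compute the connecting map, take a cocycle $\phi:U_{\mu-c}\to L_{\ll}\oo S_k$ and extend it by zero to $E$. Up to sign, its coboundary is
\[U_{\mu}\overset{\iota}{\lra}U_{\mu-c}\oo S_1\overset{\phi\oo 1}{\lra}L_{\ll}\oo S_k\oo S_1\lra L_{\ll}\oo S_{k+1},\]
which represents a fixed non-zero multiple of $f_c(\phi)$.
\end{proof}

\section{The homology of the complexes $X^{\ll}$}\label{sec:homology}

\begin{theorem}\label{thm:main}
For every weight $\ll$ and every $i$, the module $H_i(X^{\ll})$ is isomorphic to the direct sum of the $J_{\mu}$ over the tight pairs $(\ell,\mu)$ with $2|\ell|+\omega(\mu)-\omega(\ll)=i$.
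\end{theorem}

We will verify the hypothesis of Lemma~\ref{lem:criterion} for $M=H(L_{\ll})$. Fix an integer $c$ such that neither $c$ nor $c+1$ is a wall of $\ll$, and let $M'=H(\Psi_cL_{\ll})$. For $\mu\sim\ll$ with $c\in R(\mu)$, the map $\pi_{\mu}$ of (\ref{eq:ses}) and the adjunction give
\[\pi_{\mu}^*:M_{\mu}=\Ext^{\bullet}(K_{\mu},L_{\ll})\lra\Ext^{\bullet}(\Theta_cK_{\mu^c},L_{\ll})=\Ext^{\bullet}(K_{\mu^c},\Psi_cL_{\ll})=M'_{\mu^c}.\]

The first step is the parity argument behind the usual recursion for Kazhdan--Lusztig polynomials. The injectivity that it yields is analogous to the monotonicity theorem of Braden and MacPherson \cite{BM}.

\begin{lemma}\label{lem:exact}
For $\mu\sim\ll$ with $c\in R(\mu)$, the following sequence is exact:
\[0\lra M_{\mu-c}\overset{f_c}{\lra}M_{\mu}\overset{\pi_{\mu}^*}{\lra}M'_{\mu^c}\lra 0.\]
\end{lemma}

\begin{proof}
Apply $\Ext^{\bullet}(-,L_{\ll})$ to (\ref{eq:ses}). By Lemma~\ref{lem:yoneda}, the connecting maps agree with $f_c$ up to non-zero scalars. It is thus enough to show that the maps
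\[\Ext^k(K_{\mu^c},\Psi_cL_{\ll})\lra\Ext^k(K_{\mu-c},L_{\ll})\]
in the long exact sequence are zero. This is clear if $\Psi_cL_{\ll}=0$.

Otherwise $c\in R(\ll)$ and $\Psi_cL_{\ll}=L_{\ll^c}$. In passing from $(\ll,\mu)$ to $(\ll^c,\mu^c)$, both weights lose the bead at $c+1$, and the number $\bar{p}$ of each remaining bead changes by $0$ or $2$. Hence $d(\ll^c,\mu^c)\equiv d(\ll,\mu)\pmod 2$. On the other hand, $d(\ll,\mu-c)=d(\ll,\mu)-1$. By Theorem~\ref{thm:KL}, for each $k$ either the source or the target vanishes.
\end{proof}

The key point is that this description of the cokernel of $f_c$ is compatible with the other multiplication maps.

\begin{lemma}\label{lem:compatible}
Let $\mu\sim\ll$, and let $c,t$ be distinct elements of $R(\mu)$. Then $t\in R(\mu^c)$ and
\[\pi_{\mu}^*\big(f_t(M_{\mu-t})\big)=f_t(M'_{\mu^c-t}).\]
\end{lemma}

\begin{proof}
Since $|c-t|\geq 2$, we have $t\in R(\mu^c)$, $c\in R(\mu-t)$ and $(\mu-t)^c=\mu^c-t$. The sequence (\ref{eq:ses}) for the weight $\mu^c$ and the position $t$ is a non-split extension
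\[\eta':\qquad 0\lra K_{\mu^c-t}\lra Q\lra K_{\mu^c}\lra 0,\]
in which $Q$ is a quotient of $P_{\mu^c}$. Apply $\Theta_c$ to $\eta'$, and push out along the surjection $\pi_{\mu-t}:\Theta_cK_{\mu^c-t}\to K_{\mu-t}$. The result is a class
\[\xi=\pi_{\mu-t}\circ\Theta_c(\eta')\in\Ext^1(\Theta_cK_{\mu^c},K_{\mu-t}).\]
Its middle term is a quotient of $\Theta_cQ$, and hence of $\Theta_cP_{\mu^c}=P_{\mu}$. It therefore has a simple head, so $\xi\neq 0$.

Since $|\mu-c|=|\mu-t|$, Lemma~\ref{lem:yoneda} gives $\Ext^1(K_{\mu-c},K_{\mu-t})=0$. It follows from (\ref{eq:ses}) that $\xi$ is the pullback of a class $\eta\in\Ext^1(K_{\mu},K_{\mu-t})$, which is necessarily non-zero. In other words,
\[\eta\circ\pi_{\mu}=\pi_{\mu-t}\circ\Theta_c(\eta').\]
We apply $\Ext^{\bullet}(-,L_{\ll})$ to this identity. By Lemma~\ref{lem:yoneda} and the naturality of the adjunction, $\eta$ induces the map $f_t$ of $M$ and $\Theta_c(\eta')$ induces the map $f_t$ of $M'$, up to non-zero scalars in each degree. So $\pi_{\mu}^*\circ f_t$ and $f_t\circ\pi_{\mu-t}^*$ have the same image. The lemma follows because $\pi_{\mu-t}^*$ is surjective, by Lemma~\ref{lem:exact}.
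\end{proof}

\begin{proposition}\label{prop:cube}
Let $\ll$ be a weight and $M=H(L_{\ll})$. For every $\mu$ and every $T\subset R(\mu)$,
\[\dim\Big(M_{\mu}\Big/\sum_{t\in T}f_t(M_{\mu-t})\Big)=\sum_{T'\subset T}(-1)^{|T'|}\dim M_{\mu-T'}.\]
\end{proposition}

\begin{proof}
Both sides vanish unless $\mu\sim\ll$. We use induction on $|T|$, for all $\ll$ and $\mu$ at once. The case $T=\emptyset$ is trivial. Otherwise choose $c\in T$, and let $T_1=T\setminus\{c\}$. By Lemmas~\ref{lem:exact} and~\ref{lem:compatible},
\[M_{\mu}\Big/\sum_{t\in T}f_t(M_{\mu-t})\ \simeq\ M'_{\mu^c}\Big/\sum_{t\in T_1}f_t(M'_{\mu^c-t}).\]
The module $\Psi_cL_{\ll}$ is simple or zero, so the induction hypothesis applies to $M'$. Using Lemma~\ref{lem:exact} for each weight $\mu-T'$, we find that the right hand side has dimension
\[\sum_{T'\subset T_1}(-1)^{|T'|}\dim M'_{(\mu-T')^c}=\sum_{T'\subset T_1}(-1)^{|T'|}\left(\dim M_{\mu-T'}-\dim M_{\mu-T'-c}\right).\]
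This is the required sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $T=R(\mu)$ of Proposition~\ref{prop:cube} says that $H(L_{\ll})$ satisfies (\ref{eq:criterion}). By Lemma~\ref{lem:criterion}, its direct summand $H=H_i(X^{\ll})$ is isomorphic to $\bigoplus_{\mu}J_{\mu}^{\oplus g_H(\mu)}$. We have to compute $g_H(\mu)$ for $\mu\sim\ll$.

By Theorem~\ref{thm:KL}, (\ref{eq:defd}) and (\ref{eq:degree}), the dimension of $H_{\mu}$ is the number of admissible pairs $(\ell,\mu)$ with
\begin{equation}\label{eq:i}
2|\ell|+\omega(\mu)-\omega(\ll)=i.
\end{equation}
Moves do not change $\omega$. So $g_H(\mu)$ is the sum, over the labelings $\ell$ satisfying (\ref{eq:i}), of the numbers
\[\epsilon(\ell)=\sum_{\substack{T\subset R(\mu)\\ (\ell,\mu-T)\ \mathrm{admissible}}}(-1)^{|T|}.\]

Let $c\in R(\mu)$. Undoing the move $c$ lowers by one the capacity of an innermost cup of $\ll$ with right end $c+1$, and leaves all other capacities unchanged. Since $c$ is not a wall, such a cup must be $(c,c+1)$. In particular $\epsilon(\ell)=0$ if $(\ell,\mu)$ is not admissible.

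Suppose that $(\ell,\mu)$ is admissible. Let $T_0$ be obtained from $R(\mu)$ by removing those $c$ for which $(c,c+1)$ is a cup of $\ll$ whose label equals its capacity. Then $(\ell,\mu-T)$ is admissible if and only if $T\subset T_0$. Thus $\epsilon(\ell)=1$ if $T_0$ is empty and $\epsilon(\ell)=0$ otherwise. Finally, $T_0$ is empty precisely when $(\ell,\mu)$ is tight.
\end{proof}

Suppose now that $\ll$ is a partition, and let $C$ be the set of rows $a$ such that $a=n$ or $\ll_a>\ll_{a+1}$. The innermost cups of $\ll$ are the cups $\gamma_a$ with right end $\ll_a-a+1$, for $a\in C$. Given a labeling $\ell$, we write $\ell_a=\ell(\gamma_a)$. We let $\ll(\ell)$ be the union, over $a\in C$, of the rectangles with $a+\ell_a$ rows and $\ll_a+\ell_a$ columns.

\begin{corollary}\label{cor:ideals}
If $\ll$ is a partition then $H_{2j+1}(X^{\ll})=0$ and
\[H_{2j}(X^{\ll})\simeq\bigoplus_{\ell}I_{\ll(\ell)},\]
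where $\ell$ runs over the labelings of $\ll$ with $|\ell|=j$ and $a+\ell_a\leq n$ for all $a\in C$.
\end{corollary}

\begin{proof}
If $(\ell,\mu)$ is admissible then $\cpt_{\gamma_n}(\mu)\geq 0$, so all the beads of $\mu$ are at least $\ll_n-n+1$. Hence $\mu$ is a partition and $\omega(\mu)=\omega(\ll)$. For a partition $\mu$, the inequality $\cpt_{\gamma_a}(\mu)\geq\ell_a$ says that $a+\ell_a\leq n$ and $\mu_{a+\ell_a}\geq\ll_a+\ell_a$. So $(\ell,\mu)$ is admissible if and only if $a+\ell_a\leq n$ for all $a\in C$ and $\mu$ contains $\ll(\ell)$. We saw above that an admissible pair is tight if and only if no $(\ell,\mu-c)$ is admissible, which here means that $\mu=\ll(\ell)$.
\end{proof}

For the rectangle with $r$ rows and $s$ columns, the only cups that can carry a non-zero label form a chain of $\min(r,s)$ nested cups. If the innermost one has label $q$, the other labels form a partition with at most $\min(r,s)-1$ parts of size at most $q$. The partition $\ll(\ell)$ is then the $(r+q)\times(s+q)$ rectangle, and we recover \cite[Thm.~2]{AW2}.

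\section{The syzygies of the modules $J_{\nu,u}$}\label{sec:syz}

For a module $M$, let $C^{\bullet}(M)$ be the Koszul complex $M\oo\bw(V\oo W)$, graded by the degree in $M$. Its cohomology is
\[H^d(C^{\bullet}(M))=\bigoplus_i\Tor_i^S(M,\C)_{i+d}.\]
We let $\g_1$ act on the exterior algebra by contraction from the left, and we use contraction from the right in the differential. Then $C^{\bullet}(M)$ is a complex of $(\g_0\oplus\g_1)$-modules, and its $d$-th cohomology corresponds under BGG to the $d$-th linear strand of the minimal resolution of $M$ \cite[Ch.~7]{Eis}. Each term
\[C^d(M)=\bigoplus_{|\mu|=d}M_{\mu}\oo\nabla_{\mu}\]
is in fact a $\g$-module. For weights which are partitions, the first assertion of the next lemma is due to Raicu and Weyman \cite[Thm.~3.1]{RW2}.

\begin{lemma}\label{lem:koszul}
If $M$ is diagonal then $C^{\bullet}(M)$ is a complex of $\g$-modules. If $\phi:\nabla_{\mu}\to\nabla_{\mu+c}$ is a non-zero map of $\g$-modules and $(c,c+1)$ is a cup of $\kappa$, then $\Hom(P_{\kappa},\phi)$ is an isomorphism.
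\end{lemma}

\begin{proof}
The components of the differential are $(\g_0\oplus\g_1)$-maps $\nabla_{\mu}\to\nabla_{\mu+c}$. The space of such maps is $\Hom_{\GL}(\nabla_{\mu},U_{\mu+c})$, which is one dimensional by Pieri's rule. It is therefore enough to produce one non-zero $\g$-map. Since $\mu$ is a flip of $\mu+c$, the module $L_{\mu+c}$ is a composition factor of the radical of $K_{\mu}$. So the radical contains a copy of $U_{\mu+c}$. The radical vanishes in degree $|\mu|$, so this copy is killed by $\g_1$. We get a non-zero map $K_{\mu+c}\to K_{\mu}$, and we take its dual.

For the second assertion, the image of $\phi$ contains the socle $L_{\mu+c}$, which is not killed by $\Psi_c$. Hence $\Psi_c\phi\neq 0$. By the dual of Theorem~\ref{thm:BS}(2), the source and the target of $\Psi_c\phi$ are both isomorphic to $\nabla_{(\mu+c)^c}$, so $\Psi_c\phi$ is an isomorphism. Since $P_{\kappa}=\Theta_cP_{\kappa^c}$, the map $\Hom(P_{\kappa},\phi)$ is identified with $\Hom(P_{\kappa^c},\Psi_c\phi)$.
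\end{proof}

\begin{theorem}\label{thm:syz}
Let $\Sigma=\Sigma(\nu,u)$. The multiplicity of $L_{\kappa}$ in the $\g$-module $\bigoplus_i\Tor_i^S(J_{\nu,u},\C)_{i+d}$ is the number of flips $\mu$ of $\kappa$ such that $\mu\in\Sigma$, $|\mu|=d$, and flipping any one short cup of $\kappa$ takes $\mu$ out of $\Sigma$. Summing over all such pairs $(\kappa,\mu)$, for all $d$, we have
\[B_{J_{\nu,u}}(z,w)=\sum_{(\kappa,\mu)}h_{\kappa}\cdot w^{|\kappa|-|\mu|}.\]
\end{theorem}

\begin{proof}
The multiplicity is the dimension of the $d$-th cohomology of $D=\Hom(P_{\kappa},C^{\bullet}(J_{\nu,u}))$. By Theorem~\ref{thm:BS}, $D$ has a basis indexed by the flips $\mu\in\Sigma$ of $\kappa$, with $\mu$ in degree $|\mu|$. The differential can only have a non-zero entry from $\mu$ to a weight of the form $\mu+c$.

Two flips of $\kappa$ differ exactly at the ends of a set of cups. So if $\mu$ and $\mu+c$ both index basis elements, then $(c,c+1)$ is a short cup of $\kappa$. In that case the corresponding entry is non-zero, by Lemma~\ref{lem:koszul} and the fact that the map $f_c$ of $J_{\nu,u}$ is non-zero. It follows that $D$ is a direct sum of complexes $D'$, one for each way of flipping the cups that are not short.

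Among the weights $\mu\sim\nu$, the set $\Sigma$ is defined by requiring each $b_k(\mu)$ to lie in an interval which depends only on $k$. Within a summand $D'$, flipping a short cup changes a single $b_k$. The index $k$ does not depend on the state of the other short cups, and different short cups have different indices. So if $D'\neq 0$, its basis is a product over the short cups, each of which is allowed either one or both of its states.

Suppose that some short cup is allowed both states. Filter $D'$ by the number of other short cups whose bead is at the right end. The associated graded complex is a direct sum of isomorphisms $\C\to\C$, so $D'$ is exact. If no short cup is allowed both states, then $D'$ has a single basis element $\mu$, and flipping any short cup takes $\mu$ out of $\Sigma$. This proves the first assertion.

For the second, the part of $L_{\kappa}$ of degree $|\kappa|+i$ contributes to $\Tor_{|\kappa|+i-d}$. So each composition factor $L_{\kappa}$ of the $d$-th strand contributes $h_{\kappa}\cdot w^{|\kappa|-d}$ to the Betti polynomial.
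\end{proof}

We end by identifying the modules on determinantal varieties to which Theorem~\ref{thm:syz} applies. Let $1\leq r\leq n$ with $r<m$, and let $Z_r\subset V^*\oo W^*$ be the set of matrices of rank exactly $r$. It carries the vector bundles
\[\mc{R}_V=\ker(V\to W^*),\qquad\mc{R}_W=\ker(W\to V^*),\]
and $\mc{R}_W$ is dual to the cokernel of $V\to W^*$. For non-increasing $\rho\in\Z^{m-r}$ and $\sigma\in\Z^{n-r}$ we set
\[M_r(\rho,\sigma)=H^0(Z_r,S_{\rho}\mc{R}_V\oo S_{\sigma}\mc{R}_W).\]
For $\rho=\sigma=0$ this is the coordinate ring of the determinantal variety $\overline{Z_r}$. The conormal bundle of $Z_r$ is $\mc{R}_V\oo\mc{R}_W$, so the family also contains the normal module and the reflexive hull of the conormal module.

\begin{corollary}\label{cor:kercoker}
Let $e$ be the largest entry of $\rho$ and $\sigma$, and let $\nu=(e^r,\rho\,|\,e^r,\sigma)$, where $e^r$ stands for $r$ entries equal to $e$. Put $u_k=\infty$ for the $r$ rightmost beads of $\nu$, and $u_k=b_k(\nu)$ for the others. Then $M_r(\rho,\sigma)\simeq J_{\nu,u}$, so its syzygies are given by Theorem~\ref{thm:syz}.
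\end{corollary}

\begin{proof}
Write $M=M_r(\rho,\sigma)$. The two kernels define a map from $Z_r$ to the product of the Grassmannians of rank $r$ quotients $\mc{Q}_V$ of $V$ and $\mc{Q}_W$ of $W$. Its fibers consist of the perfect pairings between $\mc{Q}_V$ and $\mc{Q}_W$. The direct image of $\mc{O}_{Z_r}$ is therefore the sum of the bundles $S_{\eta}\mc{Q}_V\oo S_{\eta}\mc{Q}_W$ over all non-increasing $\eta\in\Z^r$. The Borel--Weil theorem \cite[Ch.~4]{Wey} gives
\[M=\bigoplus_{\eta_r\geq e}S_{(\eta,\rho)}V\oo S_{(\eta,\sigma)}W=\bigoplus_{\mu\in\Sigma(\nu,u)}U_{\mu}.\]
All these weights satisfy $\mu\sim\nu$, so the action of $S$ is given by maps $f_c$ as in Lemma~\ref{lem:poset}.

Let $\mu$ and $\mu+c$ lie in $\Sigma(\nu,u)$, and let $\mu'$ be obtained from $\mu$ by adding $1$ to the first $r$ entries of both components. Then $\mu+c\leq\mu'$. The leading principal $r\times r$ minor is a highest weight vector, and it acts injectively on $M$ because it is a non-zero function on the variety $Z_r$. It thus takes a highest weight vector of $U_{\mu}$ to one of $U_{\mu'}$. By Lemma~\ref{lem:poset}, the composite along every sequence of moves from $\mu$ to $\mu'$ is non-zero. In particular $f_c:M_{\mu}\to M_{\mu+c}$ is non-zero.

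Hence $M$ is generated by $U_{\nu}$, so it is a quotient of the multiplicity-free module $J_{\nu}$. It has the same constituents as $J_{\nu,u}$, and the two quotients coincide.
\end{proof}

\end{document}
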